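# The interacting Bose-Hubbard model with localized particle losses: how many bosons survive

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the dissipation-free subspace of the interacting Bose-Hubbard model on a lattice of $N^d$ sites with particle losses at one site. Without interactions this subspace holds any number of bosons. We prove that, for all but countably many interaction strengths, only states in which two bosons never meet are protected, and that the largest number of survivors is of order $N^{\lfloor d/2\rfloor}$. For $d\ge2$ the proofs cover homogeneous periodic lattices for which $N$ has no small prime factor, and open lattices with almost every choice of tunneling rates and separable mirror-symmetric trap. In two dimensions the largest number is exactly $\lfloor(3N-1)/4\rfloor$ in the first case and $(N-1)/2$ in the second, and we find all states that attain it.

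## I. Introduction

Ultracold atoms in optical lattices realize the Bose-Hubbard model with tunable parameters, and a focused electron beam can remove atoms from a single chosen site [1,2]. Such a defect need not empty the lattice. Atoms in a state that never reaches it remain forever, and these dark states form a dissipation-free subspace.

For non-interacting bosons this subspace is understood. Kepesidis and Hartmann [3] showed that a central defect spares every mode that is odd under a reflection. These are about $1/2$, $3/4$ and $7/8$ of the modes in one, two and three dimensions, and each can hold any number of bosons. For weak interactions they argued from a comparison of rates that the losses remain slow, without determining what survives. Single-particle dark states on general graphs are described in Ref. [4].

Less is known about the interacting problem. For three sites, a reduced master equation shows that a pair-loss channel drains the odd mode to the single-atom level [5]. For hard-core bosons on a chain, the mapping to free fermions gives many steady states [6] and a complete list of dark states [7]. That mapping is unavailable at finite interaction or in higher dimensions.

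A related result concerns the closed system. Sütő [8] constructed eigenstates without double occupancy as products of two Slater determinants, for up to $N^{\lfloor d/2\rfloor}$ bosons. He suggested that this limit is intrinsic, and left open whether his list is complete on a lattice.

Here we solve the interacting problem in any dimension for two families of lattices. We show that generic interactions destroy every dark state in which bosons collide, and that collision-free states hold at most of order $N^{\lfloor d/2\rfloor}$ bosons. The second statement also confirms Sütő's limit for these lattices, up to a constant factor and exactly in two dimensions.

Section II introduces the model and states the results. Section III treats the chain and constructs states that survive at every interaction strength. Section IV shows that there are no others, Section V counts the surviving particles, and Section VI concludes.

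## II. Localized losses in mirror-symmetric lattices

### Description of the system

We take sites $x\in\{-L,\dots,L\}^d$, with $N=2L+1\ge3$, and the Hamiltonian

$$H=H_0+UV,\qquad H_0=\sum_{x,y}h_{xy}a_x^\dagger a_y,\qquad V=\tfrac12\sum_x a_x^{\dagger2}a_x^2 . \tag{1}$$

The real constant $U$ may have either sign. The single-particle Hamiltonian is $h=\sum_\mu h_\mu$, where $h_\mu$ acts on the $\mu$th coordinate as

$$(h_\mu\phi)(x)=-J_\mu[\phi(x+1)+\phi(x-1)]+v_\mu(x)\phi(x).$$

Here $J_\mu>0$, the potential $v_\mu$ is even, and the boundaries are open or periodic. Losses at the origin, at any rate $\gamma>0$, are described by

$$\dot\rho=-i[H,\rho]+\gamma\left(a_0\rho a_0^\dagger-\tfrac12\{a_0^\dagger a_0,\rho\}\right). \tag{2}$$

### The dissipation-free subspace

Let $\mathcal D(U)=\bigoplus_n\mathcal D_n(U)$ be the largest $H$-invariant subspace annihilated by $a_0$, with $n$ the particle number. States in it never lose a particle.

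Every other state relaxes into it. To see this, note that $H_{\rm eff}=H-\frac{i\gamma}{2}a_0^\dagger a_0$ preserves $\mathcal D$ and $\mathcal D^\perp$. An eigenvector with a real eigenvalue is annihilated by $a_0$ and so lies in $\mathcal D$. Hence $e^{-itH_{\rm eff}}$ decays exponentially on $\mathcal D^\perp$ at each particle number. For an initial state with at most $n$ bosons, the expansion of $\rho(t)$ in quantum jumps ends after $n$ jumps, and each jump acts only on the component in $\mathcal D^\perp$. The weight outside $\mathcal D$ therefore tends to zero.

### Collision-free states

We call $\psi$ *collision-free* if $a_x^2e^{-itH_0}\psi=0$ for all $x$ and $t$. Let $\mathcal C=\bigoplus_n\mathcal C_n$ be the space of collision-free states that also satisfy $a_0e^{-itH_0}\psi=0$. Since $H=H_0$ on this space,

$$\mathcal C_n\subseteq\mathcal D_n(U)\quad\text{for every }U. \tag{3}$$

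We denote by $n_{\max}$ the largest $n$ with $\mathcal C_n\neq0$, and write $\bar d=\lfloor d/2\rfloor$.

### Statement of the results

For $d\ge2$ we consider two settings.

* **Periodic setting.** The boundaries are periodic, $J_\mu=J$ and $v_\mu=0$. Every prime factor of $N$ exceeds $p_d=\max\{4d(R+1),\,4d^28^d\}$, where $R=2^d(2d)!$. In particular $p_2=1024$. Such sizes have positive density among the integers.
* **Trapped setting.** The boundaries are open and $N\ge5$. The parameters $(J_\mu,v_\mu)$ lie outside a set of measure zero, specified in Section IV C.

**Theorem 1.** *In both settings and for each $n$, $\mathcal D_n(U)=\mathcal C_n$ for all but finitely many $U$. Thus $\mathcal D(U)=\mathcal C$ outside a countable set of $U$. In the periodic setting this holds whenever $U/J$ is transcendental.*

For these $U$, the largest number of bosons that can survive is therefore $n_{\max}$.

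**Theorem 2.** *In both settings, $\frac13N^{\bar d}\le n_{\max}\le c_dN^{\bar d}$, where $c_d$ depends only on $d$. The upper bound holds for every collision-free state, dark or not.*

**Theorem 3.** *Let $d=2$. In the trapped setting $n_{\max}=(N-1)/2$, and $\mathcal C_n$ is given for all $n$ by Eq. (14). In the periodic setting $n_{\max}=\lfloor(3N-1)/4\rfloor$, and for $n\ge360$ the space $\mathcal C_n$ equals the space $\mathcal G_n$ of Section III B.*

## III. States that survive at every interaction strength

### A. The dynamics in one dimension

The chain is elementary and serves as a comparison. Let $U\ne0$, and let $\mathcal I$ be the set of operators that annihilate $\mathcal D(U)$. It is closed under left multiplication and under commutators with $H$ and with its own elements.

Put $A_j=a_j+a_{-j}$. From $a_0\in\mathcal I$ and its commutator with $H$ we get $A_0,A_1\in\mathcal I$. If $A_{j-1},A_j\in\mathcal I$, then $\mathcal I$ contains

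$$[A_j,H]=-J(A_{j-1}+A_{j+1})+v(j)A_j+U(a_j^\dagger a_j^2+a_{-j}^\dagger a_{-j}^2),$$

where $A_{L+1}=0$ for open and $A_{L+1}=A_L$ for periodic boundaries. It also contains

$$[A_j,[A_j,H]]=U(a_j^2+a_{-j}^2),\qquad (a_j-a_{-j})A_j=a_j^2-a_{-j}^2 .$$

Thus $a_{\pm j}^2\in\mathcal I$, and then $A_{j+1}\in\mathcal I$. By induction all $A_j$ and all $a_x^2$ lie in $\mathcal I$, so that $H=H_0$ on $\mathcal D$.

Now assume $a_xa_y\in\mathcal I$ whenever $0\le x\le y\le L$ and $y-x\le m$. Commuting $a_xa_{x+m}$ with $H_0$ gives $a_{x-1}a_{x+m}+a_xa_{x+m+1}\in\mathcal I$ for $1\le x<L-m$. Starting from $a_0a_{m+1}\in\mathcal I$, this extends the assumption to $m+1$. Since $a_{-x}=A_x-a_x$, every product $a_xa_y$ lies in $\mathcal I$.

For every $U\ne0$, the dark states of the chain are therefore spanned by the vacuum and the odd one-particle states.

### B. Extension to higher dimensions

This subsection holds for all $N$, all even potentials and both boundary conditions. We start from the product states of Ref. [8]. Split the coordinates as $x=(\xi,\eta)$, with $\bar d$ and $d-\bar d$ components, and take

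$$\psi=f(\xi_1,\dots,\xi_n)\,g(\eta_1,\dots,\eta_n) \tag{4}$$

with $f$ and $g$ antisymmetric. This function is symmetric and vanishes when two particles meet. The free evolution acts on $f$ and $g$ separately, so $\psi$ is collision-free.

If $g$ is built from orbitals that are odd in the first component of $\eta$, then $\psi$ is also dark. There are $LN^{d-\bar d-1}\ge N^{\bar d}/3$ such orbitals, and $N^{\bar d}$ orbitals are available for $f$. This proves the lower bound in Theorem 2.

On the square lattice one can do better. The states (4) span $\Lambda^n\mathbb C^N\otimes\Lambda^n\mathbb C^N$. We regard this as the space of $n$ spin-up and $n$ spin-down fermions on a chain, with Hamiltonians $h_1$ and $h_2$. Up to a nonzero factor, the boson operator at $(x,y)$ acts as $c_{x\uparrow}c_{y\downarrow}$. The one-body loss thus becomes a two-body loss $c_{0\uparrow}c_{0\downarrow}$, which involves only the $L+1$ even orbitals.

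Suppose that $h_1=h_2$. A fermionic state of maximal total spin, or Dicke state, contains no singlet pair and is dark for two-body losses [9]. Let $\mathcal G_n$ be the space in which the fermions in even orbitals have maximal total spin, while those in the $L$ odd orbitals are unrestricted. It is invariant under $H_0$, so $\mathcal G_n\subseteq\mathcal C_n$.

For $u$ up spins and $w$ down spins in the even orbitals, there is one Dicke state for each choice of $u+w$ distinct orbitals. Hence

$$\dim\mathcal G_n=\sum_{u,w}\binom{L+1}{u+w}\binom{L}{n-u}\binom{L}{n-w}. \tag{5}$$

This is nonzero exactly when $2n\le3L+1$, that is, for $n\le\lfloor(3N-1)/4\rfloor$. In particular, that many bosons can survive at any $U$ on the homogeneous open square lattice of Ref. [3].

## IV. Interactions remove all other dark states

### A. Reduction to small interactions

Fix $n$. The space $\mathcal D_n(U)$ is the joint kernel of $a_0H^j$, with $j$ less than the dimension of the $n$-particle space. These matrices are polynomial in $U$, so the kernel has constant dimension outside a finite set $\mathcal E_n$. In the periodic setting with $J=1$, their coefficients in the basis of monomials in the $a_x^\dagger$ are integers, so $\mathcal E_n$ consists of algebraic numbers.

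Outside $\mathcal E_n$, the orthogonal projector $P(U)$ onto $\mathcal D_n(U)$ is a bounded rational function of real $U$. It therefore extends analytically to all real $U$, and the relations $[P,H]=0$ and $a_0P=0$ persist.

We shall show that every $\psi$ in the range of $P(0)$ is collision-free. That range then lies in $\mathcal C_n$, so $\dim\mathcal D_n(U)\le\dim\mathcal C_n$ for all $U\notin\mathcal E_n$. Together with Eq. (3), this proves Theorem 1 at finite $U$.

Let $\phi_\alpha$, $\varepsilon_\alpha$ and $b_\alpha$ be the eigenmodes of $h$, their energies and their annihilation operators. The frequency components of the freely evolved operator $a_x^2$ are

$$Q_x(\Omega)=\sum_{\varepsilon_\beta+\varepsilon_{\beta'}=\Omega}\phi_\beta(x)\phi_{\beta'}(x)\,b_\beta b_{\beta'} .$$

A state is collision-free exactly when all of these annihilate it.

The operator $a_0(t)=e^{itH}a_0e^{-itH}$ satisfies $a_0(t)P(U)\psi=0$ for all $t$ and $U$. Integrating the Heisenberg equation to first order gives

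$$\partial_Ua_0(t)\big|_{U=0}=\sum_{\kappa,\alpha,\beta,\beta'}\phi_\kappa(0)\,W_{\kappa\alpha}^{\beta\beta'}\,\frac{e^{-i\omega t}-e^{-i\varepsilon_\kappa t}}{\omega-\varepsilon_\kappa}\,b_\alpha^\dagger b_\beta b_{\beta'} .$$

Here $\omega=\varepsilon_\beta+\varepsilon_{\beta'}-\varepsilon_\alpha$ and $W_{\kappa\alpha}^{\beta\beta'}=\sum_x\bar\phi_\kappa\bar\phi_\alpha\phi_\beta\phi_{\beta'}$. For $\omega=\varepsilon_\kappa$ the fraction is replaced by its limit.

Differentiate $a_0(t)P(U)\psi=0$ at $U=0$. The term containing $P'(0)$ oscillates only at eigenvalues of $h$. For every $\omega$ that is not such an eigenvalue, the coefficient of $e^{-i\omega t}$ gives

$$\sum_{\varepsilon_\beta+\varepsilon_{\beta'}-\varepsilon_\alpha=\omega}\ \sum_\kappa\frac{\phi_\kappa(0)\,W_{\kappa\alpha}^{\beta\beta'}}{\omega-\varepsilon_\kappa}\,b_\alpha^\dagger b_\beta b_{\beta'}\,\psi=0. \tag{6}$$

This equation describes a collision that sends one boson to the defect and leaves the other in mode $\alpha$. We now choose $\alpha$ so that different collisions cannot cancel each other.

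### B. The homogeneous periodic lattice

The modes are plane waves with momenta $k\in\mathbb Z_N^d$ and energies $\varepsilon_k=-2J\sum_\mu\cos(2\pi k_\mu/N)$. We call the numbers $|k_\mu|\in\{0,\dots,L\}$ the *indices* of $k$. The spatial Fourier components of $Q_x(\Omega)$ are proportional to

$$Q_{K,\Omega}=\sum_{k+k'=K,\ \varepsilon_k+\varepsilon_{k'}=\Omega}b_kb_{k'} . \tag{7}$$

We use a theorem of Mann [10]. If a sum of $m$ roots of unity with nonzero rational coefficients vanishes and no proper subsum vanishes, then the order of the ratio of any two of the roots divides the product of the primes up to $m$.

All prime factors of $N$ exceed $12d$, so any $12d$ distinct $N$th roots of unity are rationally independent. Consequently, *two sums of at most $3d$ terms $\cos(2\pi j/N)$, with $0\le j\le L$, are equal only if they have the same terms.*

Fix a two-particle energy $\Omega$. It is nonzero, and it determines the multiset $I$ of the $2d$ indices of the pair. These indices can be distributed over the directions in at most $(2d)!/2^d$ ways and given signs in $4^d$ ways. Thus at most $R$ total momenta $K$ occur.

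Since $L\ge2d(R+1)$, we can choose disjoint sets $M_1,\dots,M_d\subset\{1,\dots,L\}\setminus I$, each with $2R$ elements. Put $M=M_1\times\dots\times M_d$. For $\alpha_0\in M$, take $\omega=\Omega-\varepsilon_{\alpha_0}$.

This $\omega$ is not an eigenvalue of $h$, because the indices of $\alpha_0$ do not occur in $I$. For the same reason, $\Omega+\varepsilon_\alpha=\varepsilon_k+\varepsilon_{k'}+\varepsilon_{\alpha_0}$ forces $\alpha$ to have the same indices as $\alpha_0$.

Represent states as polynomials, with $b_\alpha^\dagger$ acting as multiplication by a variable $z_\alpha$. With $X_K=Q_{K,\Omega}\psi$, Eq. (6) becomes

$$\sum_K\Bigg(\sum_{\alpha:\ \varepsilon_\alpha=\varepsilon_{\alpha_0}}\frac{z_\alpha}{\Delta_K(\alpha)}\Bigg)X_K(z)=0\qquad(\alpha_0\in M), \tag{8}$$

where $\Delta_K(\alpha)=\Omega-\varepsilon_\alpha-\varepsilon_{K-\alpha}$.

This is a linear system for the polynomials $X_K$. If its matrix has full column rank at one point $z$, then a maximal minor is a nonzero polynomial and all $X_K$ vanish identically. We take $z_\alpha=1$ on $M$ and $z_\alpha=0$ elsewhere. Different elements of $M$ have different energies, so the matrix becomes $1/\Delta_K(\alpha_0)$.

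To find its rank, put $\zeta_\mu=e^{2\pi i\alpha_\mu/N}$ and write

$$\Delta_K=\Omega+\sum_\mu\left(\lambda_\mu\zeta_\mu+\bar\lambda_\mu\zeta_\mu^{-1}\right),\qquad \lambda_\mu=J\left(1+e^{-2\pi iK_\mu/N}\right). \tag{9}$$

Every $\lambda_\mu$ is nonzero because $N$ is odd. These Laurent polynomials all have the same monomials and the same nonzero constant term, so no two of them differ by a unit.

They are also irreducible. Write $\Delta_K=\lambda_1\zeta_1+g+\bar\lambda_1\zeta_1^{-1}$ and $g=\lambda_2\zeta_2+g'+\bar\lambda_2\zeta_2^{-1}$. A nontrivial factorization would make the discriminant $(g-2|\lambda_1|)(g+2|\lambda_1|)$ a square. Its two factors have no common root in $\zeta_2$, so each would need a double root. This requires $(g'\pm2|\lambda_1|)^2=4|\lambda_2|^2$ for both signs, and hence $g'=0$. But $g'$ has constant term $\Omega\ne0$.

Now suppose that $\sum_Kf_K/\Delta_K$ vanishes on $M$. The Laurent polynomial $\sum_Kf_K\prod_{K'\ne K}\Delta_{K'}$ has exponents between $1-R$ and $R-1$ in each variable. It vanishes on a product grid with $2R$ points per variable, so it vanishes identically. Reducing it modulo $\Delta_K$ gives $f_K=0$.

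The matrix therefore has full column rank, and $Q_{K,\Omega}\psi=0$ for all $K$ and $\Omega$. This proves Theorem 1 in the periodic setting.

### C. Open boundaries and a confining potential

Here each $h_\mu$ has simple spectrum, so its eigenvalues and real eigenfunctions are analytic in $(J_\mu,v_\mu)$. An even eigenfunction cannot vanish at the origin, since it would then vanish at $\pm1$ and hence everywhere. For almost all parameters, moreover:

1. the $dN$ eigenvalues of $h_1,\dots,h_d$ are rationally independent;
2. no eigenfunction of an $h_\mu$ vanishes at a site $x\neq0$.

By analyticity it suffices to show that no single rational relation or zero holds identically. Rescaling the $h_\mu$ independently reduces this to one direction.

Take $v(0)<\dots<v(L)$ and $J\to0$. The even and odd eigenfunctions localize at $\pm j$, and their energies $e_j^\pm$ tend to $v(j)$; for $j=0$ only the even one exists. Their amplitudes at $x\geq1$ are of exact order $J^{|x-j|}$, which gives property 2. The leading-order splitting is

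$$e_j^+-e_j^-\simeq\frac{2J^{2j}}{[v(j)-v(0)]\prod_{i=1}^{j-1}[v(j)-v(i)]^2}\qquad(j\ge1).$$

An identity $\sum m_j^\pm e_j^\pm=0$ gives $m_0^+=0$ and $m_j^+=-m_j^-$ in the limit $J\to0$. The smallest $j$ with $m_j^+\ne0$ then contradicts the splitting. This proves property 1.

A mode is now a product $\alpha=(\alpha_1,\dots,\alpha_d)$ of one-dimensional modes. By property 1, a pair energy $\Omega$ fixes an unordered pair $\{\beta_\mu,\beta'_\mu\}$ in each direction. Hence

$$Q_x(\Omega)=\prod_\mu\phi_{\beta_\mu}(x_\mu)\phi_{\beta'_\mu}(x_\mu)\;Q_\Omega,\qquad Q_\Omega=\sum_{\varepsilon_\beta+\varepsilon_{\beta'}=\Omega}b_\beta b_{\beta'} .$$

Choose $\alpha$ with $\alpha_\mu\notin\{\beta_\mu,\beta'_\mu\}$ for all $\mu$, and put $\omega=\Omega-\varepsilon_\alpha$. By property 1, $\omega$ is not an eigenvalue of $h$, and no other $\alpha$ contributes to Eq. (6). That equation reduces to $\Gamma_\alpha b_\alpha^\dagger Q_\Omega\psi=0$, where

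$$\Gamma_\alpha=\sum_\kappa\frac{\prod_\mu w_\mu(\kappa_\mu)}{\sum_\mu\Delta_\mu(\kappa_\mu)} . \tag{10}$$

In terms of the eigenfunctions and energies $e$ of $h_\mu$,

$$w_\mu(j)=\phi_j(0)\sum_x\phi_j\phi_{\alpha_\mu}\phi_{\beta_\mu}\phi_{\beta'_\mu},\qquad \Delta_\mu(j)=e_{\beta_\mu}+e_{\beta'_\mu}-e_{\alpha_\mu}-e_j .$$

Since $b_\alpha^\dagger$ is injective, it remains to find $\alpha$ with $\Gamma_\alpha\neq0$.

First, each $\alpha_\mu$ can be chosen so that $w_\mu\not\equiv0$. Otherwise, multiplication by $\phi_{\beta_\mu}\phi_{\beta'_\mu}$ would map all even functions into the span of $\phi_{\beta_\mu}$ and $\phi_{\beta'_\mu}$. If both modes are even, the image has dimension $L+1\ge3$, which is too large. In the other cases the image has dimension $L\geq2$ and a definite parity, while the span has at most one independent vector of that parity.

Next, replace each $h_\mu$ by $r_\mu h_\mu$. This leaves the $w_\mu$ unchanged and turns the denominators in Eq. (10) into linear forms $\sum_\mu r_\mu\Delta_\mu(\kappa_\mu)$. By property 1, the numbers $|\Delta_\mu(j)|$ are nonzero and distinct for distinct $j$.

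Among the nonzero terms, choose the one with the largest $|\Delta_1|$ and the smallest $|\Delta_\mu|$ for each $\mu\ge2$. Any proportional linear form has a ratio of modulus at most one by the first choice and at least one by the second, so it belongs to the same term. The pole of this term is therefore not cancelled.

Thus $\Gamma_\alpha$, with denominators cleared, is a nonzero analytic function of the parameters. We make one such choice of $\alpha$ for each of the finitely many $\Omega$. The trapped setting consists of the parameters for which properties 1 and 2 hold and none of these $\Gamma_\alpha$ vanishes. There $Q_\Omega\psi=0$ for all $\Omega$, which completes the proof of Theorem 1.

## V. The number of surviving particles

### A. An upper bound in any dimension

Write a normalized collision-free state as a symmetric function $\psi(k_1,\dots,k_n)$ of mode labels. For a set $S$ of directions, let $s_{ij}^S$ exchange the components in $S$ between particles $i$ and $j$. The operator $\Pi_{ij}=2^{-d}\sum_Ss_{ij}^S$ is a projector.

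Call a pair $(k,k')$ *regular* if all pairs that occur with it in the same operator $Q_{K,\Omega}$ or $Q_\Omega$ are obtained from it by exchanging components. Then $\Pi_{ij}\psi$ vanishes wherever $(k_i,k_j)$ is regular. In the trapped setting every pair is regular.

Let $B=I_1\times\dots\times I_d$ be a product set of labels, $\chi_i$ the projector onto $k_i\in B$, and $n_B=\sum_i\chi_i$. Put $I_S=\prod_{\mu\in S}I_\mu$. For $u,u'\in I_S$, let $E_{uu'}$ be the one-body operator $|u\rangle\langle u'|\otimes1_{I_{S^c}}$ summed over the particles. The usual Casimir identity reads

$$\sum_{i\ne j}\chi_i\chi_js_{ij}^S=\sum_{u,u'}E_{uu'}E_{uu'}^\dagger-|I_S|\,n_B\ \ge\ -N^{|S|}n_B .$$

On symmetric states $s^S_{ij}$ and $s^{S^c}_{ij}$ agree, so the exponent may be replaced by $\min(|S|,d-|S|)\le\bar d$. The empty and the full set each contribute $n_B(n_B-1)$.

On the other hand, the expectation of $\sum_{i\ne j}\chi_i\chi_j\Pi_{ij}$ is at most that of $n_B^{\rm irr}$, the number of ordered irregular pairs of particles in $B$. Summing over $S$, we obtain

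$$2^{1-d}\langle n_B^2\rangle\le N^{\bar d}\langle n_B\rangle+\langle n_B^{\rm irr}\rangle . \tag{11}$$

In the trapped setting we let $B$ contain all labels and find $n\le2^{d-1}N^{\bar d}$.

In the periodic setting irregular pairs exist, because indices can move between equivalent directions. We avoid them by choosing $B$ at random.

**Types and cells.** Consider the $d^2$ linear forms $k_\mu$ and $k_\mu\pm k_\nu$ with $\mu<\nu$. The *type* $\sigma(k)$ is the set of these forms that vanish on $k$ modulo $N$.

Draw $t$ uniformly from $\mathbb Z_N$, and let $y(k)\in(-\frac12,\frac12)^d$ represent $tk/N$ modulo 1. Put $\delta=8^{-d}/(8d^2)$. Call $k$ *good* if $|y_\mu|<1/8$ for all $\mu$ and $|\ell(y)|>\delta$ for every form $\ell\notin\sigma(k)$.

By Dirichlet's pigeonhole argument, the first condition has probability at least $8^{-d}$. A nonzero value $\ell(k)$ has additive order above $p_d$, so $|\ell(y)|\le\delta$ has probability at most $2\delta+1/p_d$. Each $k$ is therefore good with probability at least $8^{-d}/2$.

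Cut $(-\frac18,\frac18)^d$ into cubes of side $\eta=\delta/(4d)$. Their number $N_c$ depends only on $d$, and their preimages under $y$ are product sets. Call such a preimage a *$\sigma$-cell* if it contains a good point $k^*$ of type $\sigma$, and write $y^*=y(k^*)$. A $\sigma$-cell has two properties.

First, every $k$ in it has $\sigma(k)\subseteq\sigma$. Indeed, $\ell(k)=0$ implies $\ell(y(k))=0$, and then $|\ell(y^*)|\le2\eta\le\delta$.

Second, any two points $k,k'$ of type $\sigma$ in it form a regular pair. Let $(m,m')$ have the same total momentum and energy. By Section IV B, its $2d$ components are a signed permutation of those of $(k,k')$. The same holds for the images $w,w'$ and $y,y'$ of the two pairs, so

$$|w|^2+|w'|^2=|y|^2+|y'|^2 .$$

All components are smaller than $1/8$ in modulus, so momentum conservation gives $w+w'=y+y'$ exactly. Hence $|w-w'|=|y-y'|$, and $|w-y|\le\sqrt d\,\eta$.

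If $m_\mu$ equals $\epsilon k_\nu$ or $\epsilon k'_\nu$ with $\epsilon=\pm1$, it follows that $|\epsilon y^*_\nu-y^*_\mu|\le(2+\sqrt d)\eta\le\delta$. As $k^*$ is good, $\epsilon k^*_\nu=k^*_\mu$. The same relation holds for $k$ and $k'$, which have the same type. Thus $m_\mu\in\{k_\mu,k'_\mu\}$ for every $\mu$, and the pair is regular.

In particular $(k,k)$ is always regular, since $k$ is good for some $t$.

**Summation over cells.** Let $n_\sigma$ count the particles of type $\sigma$, and put $n_{<\sigma}=\sum_{\tau\subsetneq\sigma}n_\tau$. The two properties give $n_B^{\rm irr}\le2n_Bn_{<\sigma}$ in a $\sigma$-cell.

Sum Eq. (11) over the $\sigma$-cells. Their occupations add up to at most $n$, and to at least the number of good particles of type $\sigma$. The Cauchy-Schwarz inequality and the average over $t$ then give

$$\frac{2^{1-d}}{N_c}\left(\frac{\langle n_\sigma\rangle}{2\cdot8^{d}}\right)^2\le N^{\bar d}n+2n\langle n_{<\sigma}\rangle .$$

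For the fractions $f_\sigma=\langle n_\sigma\rangle/n$, this reads

$$f_\sigma^2\le c'_d\Big(N^{\bar d}/n+\sum_{\tau\subsetneq\sigma}f_\tau\Big), \tag{12}$$

with $c_d'$ depending only on $d$.

There are at most $2^{d^2}$ types. By induction on $|\sigma|$, Eq. (12) makes every $f_\sigma$ smaller than $2^{-d^2}$ once $N^{\bar d}/n$ is below a constant that depends only on $d$. This contradicts $\sum_\sigma f_\sigma=1$ and proves Theorem 2.

### B. The square lattice

For $d=2$, the condition on a regular pair says that $\psi$ changes sign when the two particles exchange their second components. If this holds for all pairs, then

$$\psi\in\Lambda^n\mathbb C^N\otimes\Lambda^n\mathbb C^N, \tag{13}$$

and the fermionic description of Section III B applies.

**Trapped setting.** Equation (13) holds for every collision-free state. The operators $c_{i\uparrow}c_{j\downarrow}$, with $i$ and $j$ even orbitals, evolve with distinct frequencies. Each of them must therefore annihilate a dark state. Equivalently, the even orbitals never contain both spin species. If $O$ is the space of odd functions,

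$$\mathcal C_n=\Lambda^nO\otimes\Lambda^n\mathbb C^N+\Lambda^n\mathbb C^N\otimes\Lambda^nO . \tag{14}$$

This has dimension $2\binom Ln\binom Nn-\binom Ln^2$, so $n_{\max}=L$. For $n=1$ it reproduces the protected modes of Ref. [3].

**Periodic setting.** We show that Eq. (13) holds for $n\ge360$, despite the irregular pairs.

Let $k=(b,q)$ and $k'=(c,r)$ be irregular, and consider another pair with the same momentum and energy that is not an exchange. Its first components cannot carry the indices $|b|,|c|$, because $\pm b\pm c=b+c$ holds only for the pair $\{b,c\}$ itself. If they carry $|q|,|r|$, then the two index pairs differ and one of the following holds:

* (i) $b+c=\pm(q+r)$;
* (ii) $b+c=\epsilon(q-r)$ and $q+r=\epsilon'(b-c)$, with signs $\epsilon,\epsilon'$.

Otherwise, possibly after interchanging $b\leftrightarrow c$ or $q\leftrightarrow r$, the first components are $\pm b,\pm q$ and the second are $\pm c,\pm r$. The signs of $b$ and $r$ must be negative, since a positive sign forces $|q|=|c|$. This gives

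* (iii) $2b+c=\epsilon q$ and $2r+q=\epsilon'c$.

We draw three consequences.

(a) If three of $b,c,q,r$ are fixed, at most $2+2+8=12$ values of the fourth make the pair irregular.

(b) For fixed $k$, the irregular $k'$ lie on the two lines (i) or in a set of at most 16 points. In (ii), equal signs force $|b|=|q|$ and $|c|=|r|$, which is excluded, and opposite signs give two points. Of the 16 systems (iii), 14 have a unique solution. The other two, $2b+c=\epsilon r$ and $2q+r=\epsilon c$, imply the equation in (i).

(c) If $b\ne0$, a line $c\mp r=\text{const}$ through $k$ contains at most 17 points that are irregular with $k$. For a nonzero constant, it meets the lines (i) in one point, and (b) applies. For the constant zero, the index pairs coincide and only (iii) can occur. It forces $c\in\{0,-b,-3b,-b/3\}$.

Now consider a configuration in the support of $\psi$. Its momenta are distinct, because $(k,k)$ is regular. Two particles with the same first component must form an irregular pair, so by (a) at most 13 particles share a first component.

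Suppose that

$$Y=\psi\big((b,q),(c,r),k_3,\dots\big)+\psi\big((b,r),(c,q),k_3,\dots\big)\ne0 .$$

Call a momentum $(a,p)$ *usable* if the three pairs

$$\{(a,p),(b,q)\},\qquad\{(a,q),(c,r)\},\qquad\{(a,p),(b,r)\}$$

are regular. If $k_3=(a,p)$ is usable, exchange second components between the particles $(1,3)$, then $(2,3)$, then $(1,3)$. These three sign changes carry the first term of $Y$ into the second, so $Y=0$. By symmetry, none of $k_3,\dots,k_n$ is usable.

By (a), the middle pair is irregular for at most 12 values of $a$, which account for at most 156 particles. By (b), the remaining particles lie on four lines $a\mp p=\text{const}$ or at 32 further points. For $n\ge360$, one of the lines therefore holds at least 43 of them.

Choose one of these, $(a,p_0)$, with $a\neq0$. By (c), at least 25 of the others form regular pairs with it, and they have distinct second components $p$. By (a), at most 24 values of $p$ make $(a,p)$ unusable. One regular exchange among $k_3,\dots,k_n$ thus produces a usable momentum, while it only reverses the sign of $Y$. This is a contradiction, and Eq. (13) follows.

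It remains to impose darkness. For even orbitals, the energies $e_i+e_j$ are distinct for distinct unordered pairs $\{i,j\}$. A dark state is therefore annihilated by every singlet operator $c_{i\uparrow}c_{j\downarrow}+c_{j\uparrow}c_{i\downarrow}$ on these orbitals. The fermions in even orbitals are then antisymmetric in their orbital labels, and hence fully symmetric in spin.

Thus $\mathcal C_n=\mathcal G_n$ for $n\ge360$. Since $N>1024$, we have $\lfloor(3N-1)/4\rfloor>360$, and Eq. (5) completes the proof of Theorem 3.

## VI. Conclusion

Without interactions, a single lossy site spares a finite fraction of the modes and any number of bosons. For generic interactions, on the lattices treated here, it spares only states in which the bosons never meet. The largest surviving number is one on a chain, of order $N$ in two and three dimensions, and of order $N^{\lfloor d/2\rfloor}$ in general. The surviving density therefore vanishes on large lattices, although the surviving number grows for every $d\geq2$.

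Three questions remain open. We have not determined the countable set of exceptional interaction strengths for $d\ge2$, and we give no bounds on the relaxation time. Our completeness proof also does not cover the exactly homogeneous open lattice in $d\geq2$, whose symmetric spectrum produces further resonances. For that lattice we have only the lower bounds of Section III B, although almost every arbitrarily small separable, mirror-symmetric perturbation of it belongs to the trapped setting.
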